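\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Isom}{{\rm Isom}({\mathbb H}^3)}

\begin{document}
\title[The rank problem in the presence of torsion]{The rank problem for virtually free groups and cocompact Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal number of generators of a virtually free group, or of a cocompact lattice in $\Isom$, can be computed from a finite presentation.
This solves a problem of I.~Kapovich and R.~Weidmann for virtually free groups, and the cocompact case of their problem for lattices.
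Along the way we show that a locally quasiconvex hyperbolic group, possibly with torsion, has only finitely many isomorphism classes of subgroups of a given rank.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The {\it rank} $\rk(G)$ of a finitely generated group $G$ is the least cardinality of a generating set.
The {\it rank problem} for a class of finitely presented groups asks for an algorithm that computes $\rk(G)$ from a finite presentation of a group $G$ in the class.
Since generating sets can be enumerated, the difficulty lies in certifying lower bounds.
By a theorem of Baumslag, Miller and Short \cite{BMS}, no such algorithm exists for the class of hyperbolic groups.

I.~Kapovich and R.~Weidmann \cite[Section 1]{KW2} point out that torsion is a substantial obstacle, and list several natural classes for which the problem is open. Two of them are the subject of this paper.

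\begin{question}\label{question-rank}
Is the rank problem solvable for virtually free groups? Is it solvable for lattices in $\Isom$?
\end{question}

The rank problem is solvable for torsion-free locally quasiconvex hyperbolic groups by \cite{KW1}, for torsion-free word-hyperbolic Kleinian groups by \cite{KW2}, and for sufficiently complicated Fuchsian groups by \cite{W2}.
More recently Weidmann and Weller \cite{WW} extended the finiteness theorems of \cite{KW1} to torsion-free relatively hyperbolic groups; their paper closes with a short discussion of torsion.
We know of no earlier answer to either part of Question \ref{question-rank}.

Let $G$ be a hyperbolic group. By a {\it virtual fiber} of $G$ we mean an infinite finitely generated subgroup $F$ for which there is a normal subgroup $G_0$ of finite index in $G$ with $F\triangleleft G_0$ and $G_0/F\cong\Z$.
We call $G$ {\it tame} if each of its finitely generated subgroups is quasiconvex or contains a virtual fiber.
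Our main result is the following, in which $G$ may have torsion.

\begin{theorem}\label{thm-main}
There is an algorithm which, given finite presentations of a virtually free group $\Lambda$ and of a tame hyperbolic group $G$, decides whether there is an epimorphism $\Lambda\to G$.
\end{theorem}

Taking $\Lambda$ to be free, we get:

\begin{corollary}\label{cor-rank}
The rank problem is solvable for tame hyperbolic groups. In particular it is solvable for
\begin{enumerate}
\item virtually free groups,
\item locally quasiconvex hyperbolic groups,
\item word-hyperbolic discrete subgroups of $\Isom$, and so for all cocompact lattices.
\end{enumerate}
\end{corollary}

Other choices of $\Lambda$ control the orders of the generators. Recall that the {\it $\pi$-orbifold group} of a link $L\subset S^3$ is the quotient of $\pi_1(S^3\setminus L)$ by the squares of the meridians. The number of meridians needed to generate it is a lower bound for the bridge number of $L$.

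\begin{corollary}\label{cor-meridians}
For links whose $2$-fold branched cover is hyperbolic, the least number of meridians that generate the $\pi$-orbifold group is computable.
\end{corollary}

The proof also yields a finiteness theorem. For torsion-free groups, see \cite{KW1, WW}.

\begin{theorem}\label{thm-finite}
Let $G$ be a tame hyperbolic group and let $k\ge 1$. The $k$-generated subgroups of infinite index in $G$ fall into finitely many isomorphism classes, and the one-ended ones among them fall into finitely many conjugacy classes. If $G$ is locally quasiconvex, the assumption on the index can be dropped.
\end{theorem}

Our approach resembles the way Boileau, Jang and Weidmann treat meridians in \cite[Lemma 4.1]{BJW}, by means of the Nielsen method for groups acting on trees \cite{W1}.
They show that a tuple of meridians either generates a free group, or can be rearranged so that two of its entries lie in a single piece of the link exterior, where they can be analyzed directly.
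Proposition \ref{prop-reduction} is an alternative of the same kind, with finite subgroups in the role of the meridians: a homomorphism to $G$ from a graph of groups with finite edge groups is either injective, or can be rearranged so that a piece of the graph is mapped in one of finitely many computable ways and can be collapsed.

A finite subgroup may have a large centralizer, so the pieces can be moved against each other in infinitely many ways. We therefore do not follow a generating tuple. We record only the abstract group generated so far, and we minimize a weighted length over its actions on trees.
Several ingredients come from earlier work. The induction on pieces and the treatment of virtual fibers follow \cite{KW1,KW2}. Minimizing length and separating short edges from long ones is the method of carrier graphs of White \cite{Wh} and Souto \cite{So}. Weighting an edge by the reciprocal of the order of its stabilizer goes back to Linnell \cite{Lin}.

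Our argument uses that $G$ acts cocompactly on a proper hyperbolic space, and it leaves the following part of Question \ref{question-rank} unanswered.

\begin{question}\label{question-cusps}
Is the rank problem solvable for non-cocompact lattices with torsion, such as the Bianchi groups?
\end{question}

Section \ref{sec-tame} collects the facts we need about hyperbolic groups. In Section \ref{sec-graphs} we introduce graphs of subgroups and state Proposition \ref{prop-reduction}, which is proved in Section \ref{sec-volume}. The proof of Theorem \ref{thm-main} is given in Section \ref{sec-main}, and Theorem \ref{thm-finite} and the corollaries are deduced in Section \ref{sec-appl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tame hyperbolic groups}\label{sec-tame}

Let $G$ be a hyperbolic group given by a finite presentation. We write $d$ for the word metric, $|g|=d(1,g)$, and $D(r)=\{g\in G : |g|\le r\}$. We use the following results.
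\begin{itemize}
\item[(A1)] A hyperbolicity constant of the Cayley graph is computable \cite{Pa}. In particular the word problem is uniformly solvable.
\item[(A2)] There is a procedure which, given a finite subset of $G$, halts if and only if the subgroup $U$ it generates is quasiconvex. In that case it returns a quasiconvexity constant, a finite presentation of $U$, and a solution of the membership problem for $U$ (\cite{Ka}, see \cite[Proposition 2.1]{KW2}).
\item[(A3)] The isomorphism problem is solvable for hyperbolic groups, with or without torsion \cite{DG}.
\end{itemize}

For a nonempty finite set $\Omega\subset G$, let $c(\Omega)$ be the set of $x\in G$ at which $\max_{\omega\in\Omega}d(x,\omega)$ is minimal. By \cite[Lemma III.$\Gamma$.3.3]{BH} the diameter of $c(\Omega)$ is at most a computable constant $\Delta$.
Let $Y$ be the set of nonempty subsets of $G$ of diameter at most $\Delta$, with the Hausdorff metric, again denoted by $d$. We identify the elements of $G$ with the singletons in $Y$. The metric on $Y$ takes integer values, and each $y\in Y$ is within $\Delta$ of each of its elements.

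We can therefore compute $\delta$ such that geodesic triangles of the Cayley graph are $\delta$-thin and such that the Gromov products in $Y$ satisfy
\begin{equation}\label{eq-hyp}
(x\cdot z)_w\ge \min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta .
\end{equation}
By a geodesic between two points of $Y$ we mean a geodesic of the Cayley graph between elements of them. We say that a set of isometries {\it moves $x$ by at most $s$} if each of its members does.

\begin{lemma}\label{lem-fix}
Let $C\le G$ be a finite subgroup that moves $x\in G$ by at most $s$. Then $C$ fixes a point $y\in Y$ with $d(x,y)\le s$. If $Cx$ lies in a $\lambda$-quasiconvex set $O\subset G$, then $y$ can be chosen with $d(y,O)\le\kappa$, where $\kappa$ is computable from $\lambda$ and $\delta$.
\end{lemma}

\begin{proof}
Take $y=c(Cx)$. It is $C$-invariant, and each $m\in y$ satisfies $d(m,x)\le\max_{g\in C}d(x,gx)\le s$.
Let $p$ be a point of $O$ nearest to $m$. By quasiconvexity there is a computable $\kappa'$ with $d(m,\omega)\ge d(m,p)+d(p,\omega)-\kappa'$ for all $\omega\in O$. Since $m\in c(Cx)$, this forces $d(m,p)\le\kappa'$. Put $\kappa=\kappa'+\Delta$.
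\end{proof}

In particular every finite subgroup of $G$ is conjugate into $D(\Delta)$, and has order at most $N:=|D(\Delta)|$. So the order of a finitely generated subgroup is computable.

\begin{lemma}\label{lem-decide}
If $G$ is tame, one can decide whether a given finitely generated subgroup $U\le G$ is quasiconvex. If it is not, one can find a virtual fiber $F\le U$ and a corresponding subgroup $G_0$.
\end{lemma}

\begin{proof}
Run the procedure (A2). In parallel, search for a normal subgroup $G_0$ of finite index in $G$ and a finite subset of $U\cap G_0$ that generates a normal subgroup $F$ of $G_0$ with more than $N$ elements and with $G_0/F\cong\Z$. Each of these conditions can be confirmed by a finite search when it holds. By tameness one of the two procedures halts.

If the second one does, compute the image of $U\cap G_0$ in $G_0/F$ from Schreier generators. If this image is nontrivial, then $U$ has finite index and is quasiconvex. Otherwise $F$ has finite index in $U$. An infinite normal subgroup of infinite index in a hyperbolic group is not quasiconvex \cite{KS}, so in this case $U$ is not quasiconvex.
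\end{proof}

\begin{lemma}\label{lem-examples}
The groups listed in Corollary \ref{cor-rank} are tame.
\end{lemma}

\begin{proof}
Virtually free groups are locally quasiconvex, and locally quasiconvex groups are tame by definition.
Let $G$ be a word-hyperbolic discrete subgroup of $\Isom$, and let $G_1$ be a torsion-free orientation-preserving subgroup of finite index.
If $G_1$ is not cocompact, then by the hyperbolization theorem it is isomorphic to a convex cocompact Kleinian group of infinite covolume. Such a group is locally quasiconvex by a theorem of Thurston (see \cite{Ca}), and hence so is $G$.

Suppose that $G_1$ is cocompact and that $U\le G$ is finitely generated and not quasiconvex. By the tameness theorem \cite{Ag,CG} and the covering theorem \cite{Ca}, $U$ is commensurable with a surface group $F_1$ that is normal, with quotient $\Z$, in a subgroup $G_2$ of finite index in $G_1$; see \cite[Section 4]{KW2}.
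Then $U$ contains a characteristic subgroup $F_2$ of finite index in $F_1$. The group $G_2/F_2$ has an infinite cyclic subgroup of finite index. Let $G_0$ be the normal core in $G$ of its preimage. Then $G_0\cap F_2$ is a virtual fiber contained in $U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Graphs of subgroups}\label{sec-graphs}

From now on $G$ is tame. For an oriented edge $e$ of a graph we write $o(e)$ for its origin and $\bar e$ for its reverse. All actions on trees are without inversions.

A {\it $G$-graph} $\A$ is a finite connected graph of groups with finite edge groups $A_e=A_{\bar e}$, in which every vertex group $A_v$ is a subgroup of $G$, given by a finite generating set. The boundary monomorphisms are denoted by $\alpha_e:A_e\to A_{o(e)}$.
We call $\A$ {\it quasiconvex} if all its vertex groups are quasiconvex. In this case $\pi_1(\A)$ is hyperbolic, being a graph of hyperbolic groups with finite edge groups, and (A2) provides a finite presentation of it.
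We say that $\A$ has {\it size at most $r$} if it has at most $r$ edges, its vertex groups are generated by subsets of $D(r)$, and all the groups $\alpha_e(A_e)$ lie in $D(r)$. There are finitely many such $G$-graphs, and they can be listed.

A {\it labeling} $\tau$ of $\A$ assigns to each oriented edge an element $\tau_e\in G$ such that
$$
\tau_{\bar e}=\tau_e^{-1}\quad\text{and}\quad \tau_e\,\alpha_{\bar e}(c)\,\tau_e^{-1}=\alpha_e(c)\quad\text{for all } c\in A_e .
$$
It defines a homomorphism
$$
\varphi_\tau:\pi_1(\A,v)\to G,\qquad a_0e_1a_1\cdots e_na_n\mapsto a_0\tau_{e_1}a_1\cdots\tau_{e_n}a_n .
$$
Changing the base vertex changes the image only by conjugation. The map $\varphi_\tau$ is injective on the conjugates of the vertex groups, and hence on every finite subgroup.

With the convention $1/\infty=0$, and summing over unoriented edges, put
$$
\chi(\A)=\sum_v\frac1{|A_v|}-\sum_e\frac1{|A_e|}.
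$$
This number lies in $\frac1{N!}\Z$. It is at most $1$, as one sees by pairing each vertex but one with an adjacent edge of a maximal tree.
For a cocompact action on a tree $T$ with finite edge stabilizers, $\chi(T)$ is defined by the same formula applied to the quotient graph of groups.

\begin{lemma}\label{lem-count}
Let a group $H$ act cocompactly on a tree $T$ in which every vertex has degree at least $2$, with edge stabilizers of order at most $N$. Let $b$ be the number of edges of $T/H$ with an endpoint whose lifts have degree at least $3$. Then $\chi(T)\le -b/(6N)$.
\end{lemma}

\begin{proof}
For a vertex $v$ of $T/H$ let $\sigma(v)=\sum_{o(e)=v}1/|H_e|$. The lifts of $v$ have degree $\deg v=|H_v|\,\sigma(v)$, so
$$
\chi(T)=\sum_v\Big(\frac1{\deg v}-\frac12\Big)\sigma(v).
$$
The coefficient of $\sigma(v)$ is $0$ if $\deg v=2$, and at most $-1/6$ otherwise.
\end{proof}

\begin{lemma}\label{lem-gain}
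Let $\tau$ be a labeling of a quasiconvex $G$-graph $\B$, and let $U$ be the image of $\varphi_\tau$. If $\varphi_\tau$ is not injective, or if $U$ is not quasiconvex, then $\chi(\B)<1/|U|$.
\end{lemma}

\begin{proof}
By the hypothesis, $\pi_1(\B)$ fixes no vertex of the Bass-Serre tree. Deleting an orbit of vertices of degree $1$, together with their edges, does not change $\chi$. After finitely many such deletions Lemma \ref{lem-count} applies. Thus either $\chi(\B)<0$, and we are done, or $\chi(\B)=0$ and the remaining tree is a line.

In the second case $\pi_1(\B)$ is two-ended. If $U$ were infinite, the kernel of $\varphi_\tau$ would be finite, hence trivial, and $U$ would be two-ended, hence quasiconvex. This contradicts the hypothesis. So $U$ is finite and $1/|U|>0$.
\end{proof}

Let $\B_0$ be a connected subgraph of a $G$-graph $\B$, and let $\tau$ be a labeling of $\B_0$. We define a $G$-graph $\B/\tau$, the {\it collapse} of $\B$ along $\tau$.
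Choose a vertex $v_0$ and a maximal tree of $\B_0$. For a vertex $v$ of $\B_0$ let $g_v$ be the product of the labels along the path in this tree from $v_0$ to $v$. For the other vertices put $g_v=1$.
Now replace $\B_0$ by a single vertex with group $U=\varphi_\tau(\pi_1(\B_0,v_0))$, and replace each remaining monomorphism $\alpha_e$ by $g_{o(e)}\alpha_e(\cdot)g_{o(e)}^{-1}$. The following properties are immediate.
\begin{itemize}
\item[(C1)] $\pi_1(\B/\tau)$ is a quotient of $\pi_1(\B)$.
\item[(C2)] If $\tau$ extends to a labeling of $\B$, then the elements $g_{o(e)}\tau_eg_{o(\bar e)}^{-1}$ form a labeling of $\B/\tau$ with the same image.
\item[(C3)] $\chi(\B/\tau)=\chi(\B)-\chi(\B_0)+1/|U|$.
\end{itemize}

The next proposition is the main step in the proof of Theorem \ref{thm-main}.

\begin{proposition}\label{prop-reduction}
Given a quasiconvex $G$-graph $\A$, one can compute a number $r$ with the following property. Suppose that $\varphi:\pi_1(\A)\to G$ is defined by a labeling and is not injective. Then there are a quasiconvex $G$-graph $\B$ of size at most $r$, a labeling $\tau$ of $\B$, and a connected subgraph $\B_0\subset\B$ such that:
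\begin{enumerate}
\item $\pi_1(\B)\cong\pi_1(\A)$, and the images of $\varphi_\tau$ and $\varphi$ are conjugate;
\item $|\tau_e|\le r$ for every edge $e$ of $\B_0$;
\item the restriction $\tau_0$ of $\tau$ to $\B_0$ satisfies $\chi(\B/\tau_0)>\chi(\A)$.
\end{enumerate}
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Trees of minimal volume}\label{sec-volume}

This section contains the proof of Proposition \ref{prop-reduction}. Put $H=\pi_1(\A)$, and let $H$ act on $G$ and on $Y$ through $\varphi$. The finite subgroups of $H$ have order at most $N$. Since $\varphi$ is not injective, $H$ is infinite and is not conjugate to a vertex group.

Let $s_0\ge\Delta$ bound the lengths of the given generators of the vertex groups of $\A$. Let $\kappa\ge\Delta$ be the constant of Lemma \ref{lem-fix} for a common quasiconvexity constant of these groups.

\subsection{Realizations}

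Let $\mathcal T$ be the class of cocompact $H$-trees $T$ with finite edge stabilizers and $\chi(T)=\chi(\A)$, whose infinite vertex stabilizers are exactly the conjugates of the infinite vertex groups of $\A$. It contains the Bass-Serre tree of $\A$.

Let $T\in\mathcal T$, and let $v$ be a vertex with infinite stabilizer $H_v$. Then $v$ is the only vertex fixed by $H_v$, and $\varphi(H_v)=gA_ug^{-1}$ for a vertex $u$ of $\A$ and some $g\in G$. We put
$$
O_v=gA_u,\qquad Z_v=\{y\in Y : d(y,O_v)\le\kappa\}.
$$
The cosets $O_v$ are chosen once and for all, so that they depend only on the subgroup $H_v$ and satisfy $O_{hv}=hO_v$ for $h\in H$.

A {\it realization} of $T$ consists of the following data, chosen $H$-equivariantly:
\begin{itemize}
\item for each vertex $v$ with finite stabilizer, a point $z_v\in Y$; we put $Z_v=\{z_v\}$;
\item for each oriented edge $e$, a point $y_e\in Z_{o(e)}$.
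\end{itemize}
Equivariance means in particular that $H_v$ fixes $z_v$ and that $H_e$ fixes $y_e$. Realizations exist by Lemma \ref{lem-fix}. The {\it length} of an edge is $\ell(e)=d(y_e,y_{\bar e})$, and the {\it volume} of the realization is
$$
\sum_e\frac{\ell(e)}{|H_e|},
$$
the sum being taken over the unoriented edges of $T/H$.

Volumes lie in $\frac1{N!}\Z_{\ge0}$. We may therefore fix a tree $T\in\mathcal T$ and a realization of minimal volume, the minimum being taken over all of $\mathcal T$. Subject to this, we take $T/H$ with as few edges as possible.

\begin{lemma}\label{lem-edges}
The graph $T/H$ has at most $E:=\lceil 6N|\chi(\A)|\rceil+1$ edges.
\end{lemma}

\begin{proof}
We may assume that $T/H$ has at least two edges. There is no vertex of degree $1$ in $T$, since its orbit could be deleted.

Let $v$ be a vertex of degree $2$, so that $H_v$ is finite. Suppose that $H_v$ fixes both edges at $v$. These lie in different orbits, for otherwise $T/H$ would be a single loop. Both have stabilizer $H_v$, and we can erase the orbit of $v$ and merge the two edges. This preserves $\chi$ and, by the triangle inequality, does not increase the volume. As it reduces the number of edges, we have a contradiction.

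So $H_v$ exchanges the two edges, and $v$ has valence one in $T/H$. Hence every edge of $T/H$ has an endpoint whose lifts have degree at least $3$, and Lemma \ref{lem-count} gives the bound.
\end{proof}

For the vertices $v$ with finite stabilizer we choose, equivariantly, an $H_v$-orbit $O_v\subset G$ contained in the set $z_v$. Then for every vertex $v$ the following hold: $H_v$ acts simply transitively on $O_v$; every point of $Z_v$ is within $\kappa$ of $O_v$; and for $x\in O_v$ the group $x^{-1}\varphi(H_v)x$ is quasiconvex and is generated by a subset of $D(s_0)$.

\begin{lemma}\label{lem-quotient}
The quotient graph of groups of $T$ has the structure of a quasiconvex $G$-graph $\B$ of size at most $\max\{E,s_0,2\kappa\}$. It has a labeling $\tau$ with $|\tau_e|\le\ell(e)+2\kappa$ for all $e$, such that $\varphi_\tau$ is conjugate to $\varphi$ under the isomorphism $\pi_1(\B)\cong H$.
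\end{lemma}

\begin{proof}
Choose a lift $v$ of each vertex of $T/H$ and a point $x_v\in O_v$. Identify $H_v$ with $B_v=x_v^{-1}\varphi(H_v)x_v$.
Each oriented edge of $T/H$ starting at the image of $v$ has a lift $e$ with $o(e)=v$ and $d(y_e,x_v)\le\kappa$, because $H_v$ is transitive on $O_v$. As $H_e$ fixes $y_e$, its image in $B_v$ lies in $D(2\kappa)$.

Let $e'$, with origin $w$, be the chosen lift of the reversed edge. Choose $t_e\in H$ with $t_ee'=\bar e$, in such a way that $t_{e'}=t_e^{-1}$. These choices determine a quotient graph of groups $\B$, and by Bass-Serre theory the assignment $e\mapsto t_e$ induces an isomorphism $\pi_1(\B)\to H$.
Put $\tau_e=x_v^{-1}\varphi(t_e)x_w$. This is a labeling, and $\varphi_\tau$ is conjugate to $\varphi$. Since $t_ey_{e'}=y_{\bar e}$, we have $|\tau_e|=d(x_v,t_ex_w)\le\kappa+\ell(e)+\kappa$.
\end{proof}

\subsection{Long edges}

Given $L\ge 0$, call an edge {\it short} if $\ell(e)\le L$, and {\it long} otherwise. A {\it cluster} is a component $S$ of the forest obtained from $T$ by deleting the interiors of the long edges. We write $H_S$ for its stabilizer and put $Z_S=\bigcup_{v\in S}Z_v$.

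\begin{lemma}\label{lem-long}
Given $\A$ and $L$, one can compute $\Phi(L)>L$ such that the following two conditions cannot both hold:
\begin{enumerate}
\item every long edge has length greater than $\Phi(L)$;
\item for every cluster $S$, the map $\varphi$ is injective on $H_S$ and $\varphi(H_S)$ is quasiconvex.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and (2); the value of $\Phi(L)$ is specified in the course of the proof. We show that $\varphi$ is injective, contrary to our assumption.
A quantity is called {\it bounded} if it has an upper bound that can be computed from $G$, $\A$ and $L$. Such bounds do not depend on $\varphi$, on $T$ or on $\Phi(L)$.

\smallskip
{\it Step 1. For every cluster $S$ the set $Z_S$ is quasiconvex, with bounded constant.}

Let $\Gamma$ be the graph whose vertices are the pairs $(v,x)$ with $v\in S$ and $x\in O_v$, and whose edges are of two kinds. We join $(v,x)$ to $(v,x')$ if $d(x,x')\le s_0$. For each edge $e$ of $S$ we join $(o(e),x)$ to $(o(\bar e),x')$ if $d(x,y_e)\le\kappa$ and $d(x',y_{\bar e})\le\kappa$.
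The graph $\Gamma$ is connected, and $H_S$ acts on it with at most $E+1$ orbits of vertices. The map $(v,x)\mapsto x$ is equivariant and sends adjacent vertices to points at distance at most $s_1=s_0+L+2\kappa$.

Fix any vertex $\gamma=(w,x)$ of $\Gamma$. Every vertex of $\Gamma$ is within $E$ of the orbit of $\gamma$. Hence $H_S$ is generated by the set $\Sigma_\gamma$ of elements that move $\gamma$ by at most $2E+1$, and
$$
x^{-1}\varphi(\Sigma_\gamma)x\subset D(s_2),\qquad s_2=(2E+1)s_1 .
$$
By Lemma \ref{lem-decide} and (A2) we can compute a common quasiconvexity constant for all quasiconvex subgroups generated by subsets of $D(s_2)$. So the orbit $H_Sx$ is quasiconvex with bounded constant. It lies at Hausdorff distance at most $Es_1+\kappa$ from $Z_S$.

\smallskip
{\it Step 2. Suppose that a finite subgroup $F\le H_S$ moves a point $z\in Z_S$ by a bounded amount. Then $F$ fixes a vertex $v\in S$ and a point of $Z_v$ at bounded distance from $z$.}

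Choose $\gamma=(w,x)$ with $d(x,z)\le\kappa$. Then $x^{-1}\varphi(F)x\subset D(s)$ for a bounded $s$.
For each subset of $D(s_2)$ that generates a quasiconvex subgroup, we can find the elements of $D(s)$ lying in that subgroup and write them as words in that subset. Let $n$ be the largest length of these finitely many words. Since $\varphi$ is injective on $H_S$, each $f\in F$ is a product of at most $n$ elements of $\Sigma_\gamma$. So $\gamma$ and $f\gamma$ are joined by a path in $\Gamma$ of bounded length.

Let $v$ be the vertex of $S$ fixed by $F$ that is closest to $w$. It lies on the segment $[w,fw]$ for some $f\in F$. Our path from $\gamma$ to $f\gamma$ projects to a path in $S$, so it passes through a vertex $(v,x')$. The point $x'$ is at bounded distance from $z$, and thus $F$ moves it by a bounded amount. If $H_v$ is finite, the required point is $z_v$. If $H_v$ is infinite, it is given by Lemma \ref{lem-fix}.

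\smallskip
In the next two steps we use the following operation. Let $e$ be a long oriented edge starting in a cluster $S$, and let $v\in S$ be fixed by $H_e$. To {\it reattach $e$ at $v$} is to make $hv$ the origin of $he$, for every $h\in H$. The result is again a tree, because collapsing the clusters gives the same tree as before. No stabilizer changes, so the new tree belongs to $\mathcal T$.

For a long edge $e$ let $\sigma_e$ be a geodesic from $y_e$ to $y_{\bar e}$, parametrized by arc length. Since $H_e$ fixes $y_e$ and $y_{\bar e}$, it moves every point of $\sigma_e$ by a bounded amount.

\smallskip
{\it Step 3. There is a bounded $M$ such that $(z\cdot y_{\bar e})_{y_e}\le M$ whenever $e$ is a long edge starting in a cluster $S$ and $z\in Z_S$.}

Put $t=(z\cdot y_{\bar e})_{y_e}$. The point of $\sigma_e$ at distance about $t$ from $y_e$ is at bounded distance from a geodesic joining $y_e$ to $z$. By Step 1 it is at bounded distance from a point $z'\in Z_S$. So $H_e$ moves $z'$ by a bounded amount, and by Step 2 it fixes a vertex $v\in S$ and a point $y\in Z_v$ at bounded distance from $z'$.

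Reattach $e$ at $v$, and replace $y_e$ by $y$. Only the edges in the orbit of $e$ change their length, and the new length is at most $\ell(e)-t$ plus a bounded number. As the volume was minimal, $t$ is bounded.

It follows from Step 3 that
\begin{equation}\label{eq-leave}
|\,d(\sigma_e(t),Z_S)-t\,|\quad\text{is bounded along }\sigma_e .
\end{equation}

\smallskip
{\it Step 4. There is a bounded $K$ with the following property, provided that $\Phi(L)\ge 3K$. If $e\neq e'$ are long oriented edges starting in the same cluster $S$, then $(y_{\bar e}\cdot y_{\bar e'})_{y_e}\le K$.}

Write $a=y_e$, $b=y_{\bar e}$, $a'=y_{e'}$ and $b'=y_{\bar e'}$. Suppose that $(b\cdot b')_a>K$, where $K>M+\delta+2\Delta$ is an even integer. In this step all bounds, including the terms written $O(1)$, are independent of $K$.

By Step 3 we have $(a'\cdot b)_a\le M$, so \eqref{eq-hyp} gives $(a'\cdot b')_a\le M+\delta$. Also $(a\cdot b')_{a'}\le M$ by Step 3. Adding these, we get $d(a,a')\le 2M+\delta$. Consequently $d(\sigma_e(t),\sigma_{e'}(t))$ is bounded for $0\le t\le K$.
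We distinguish two cases, and define a finite symmetric set $\Sigma\subset H_S$ in each.
\begin{itemize}
\item[(i)] If $e'=he$ for some $h\in H$, then $h\in H_S\setminus H_e$. Put $\Sigma=H_e\cup\{h,h^{-1}\}$.
\item[(ii)] Otherwise put $\Sigma=H_e\cup H_{e'}$.
\end{itemize}
In both cases $\Sigma$ moves $\sigma_e(0)$ and $\sigma_e(K)$ by at most a bounded number $\rho$.

We claim that $F=\langle\Sigma\rangle$ is finite if $K$ is large. Let $g\in\Sigma^n$, and assume that $K>2n\rho+4\delta$. Then $g$ moves both ends of $\sigma_e([0,K])$ by at most $n\rho$, so $g\sigma_e(K/2)$ is within $2\delta$ of a point $\sigma_e(t)$. As $g$ preserves $Z_S$, it follows from \eqref{eq-leave} that $|t-K/2|$ is bounded. Hence $g$ moves $\sigma_e(K/2)$ by at most a bounded number $\rho'$, which does not depend on $n$.
Take $n=|D(\rho')|$ and $K>2n\rho+4\delta$. Since $\varphi$ is injective on $H_S$, the set $\Sigma^n$ has at most $n$ elements. So two consecutive terms of the chain $\{1\}\subset\Sigma\subset\dots\subset\Sigma^n$ coincide, and $F=\Sigma^n$. This proves the claim, and shows that $F$ moves $\sigma_e(0)$ and $\sigma_e(K)$ by a bounded amount.

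By Step 2, $F$ fixes a vertex $v\in S$ and a point $y\in Z_v$ at bounded distance from $a$. By Lemma \ref{lem-fix} it fixes a point $m\in Y$ at bounded distance from $\sigma_e(K)$.
Add to $T$ a new orbit of vertices and a new orbit of edges, both indexed by $H/F$, where the edge $gF$ joins $gv$ to the new vertex $gF$. This does not change $\chi$, and each cluster together with its new edges is a tree.
Reattach $e$ at the new vertex $F$, and in case (ii) reattach $e'$ there as well. We obtain a tree in $\mathcal T$. Realize the new vertex by $m$, the two ends of the new edge by $y$ and $m$, and the reattached ends by $m$.

The new edge has length at most $K+O(1)$, and each reattached end shortens its edge by at least $K-O(1)$. This is also true in case (ii) when $e'$ lies in the orbit of $\bar e$: one edge is then shortened at both ends, and $\ell(e)>3K$.
So the volume changes by at most
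$$
\frac K{|F|}-\frac K{|H_e|}+O(1)\ \ \text{in case (i)},\qquad
\frac K{|F|}-\frac K{|H_e|}-\frac K{|H_{e'}|}+O(1)\ \ \text{in case (ii)}.
$$
We have $|F|\ge 2|H_e|$ in case (i), and $|F|\ge|H_e|$ in case (ii). Both expressions are therefore at most $-K/(2N)+O(1)$. Once $K$ exceeds a computable number, this contradicts the minimality of the volume.

\smallskip
{\it Step 5. The map $\varphi$ is injective.}

Put $\Phi(L)=L+3K+M+4\delta$. Suppose that $1\ne g\in\ker\varphi$. By (2), $g$ stabilizes no cluster. So it has an axis in the tree obtained by collapsing the clusters. Let $(e_i)_{i\in\Z}$ be the consecutive oriented edges of this axis, with $ge_i=e_{i+n}$ and $n\ge1$. Put $a_i=y_{e_i}$ and $b_i=y_{\bar e_i}$. Then $a_n=a_0$, because $\varphi(g)=1$.

Step 3, applied to $\bar e_i$ and $z=a_{i+1}$, gives
$$
d(a_i,a_{i+1})\ge(b_i\cdot a_{i+1})_{a_i}=\ell(e_i)-(a_i\cdot a_{i+1})_{b_i}\ge\ell(e_i)-M>2K+4\delta .
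$$
Step 4, applied to $e_i$ and $\bar e_{i-1}$, gives $(b_i\cdot a_{i-1})_{a_i}\le K$. By \eqref{eq-hyp} we obtain $(a_{i-1}\cdot a_{i+1})_{a_i}\le K+\delta$.

We show by induction that $(a_0\cdot a_{i+1})_{a_i}\le K+2\delta$ for $i\ge0$. This is trivial for $i=0$. If it holds for $i-1$, then
$$
(a_0\cdot a_{i-1})_{a_i}=d(a_{i-1},a_i)-(a_0\cdot a_i)_{a_{i-1}}>K+2\delta,
$$
and \eqref{eq-hyp}, together with $(a_{i-1}\cdot a_{i+1})_{a_i}\le K+\delta$, yields the bound for $i$. Hence
$$
d(a_0,a_{i+1})\ge d(a_0,a_i)+d(a_i,a_{i+1})-2K-4\delta>d(a_0,a_i)
$$
for all $i\ge0$. This is incompatible with $a_n=a_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-reduction}]
Put $L_0=0$, $L_{j+1}=\Phi(L_j)$, and
$$
r=\max\{E,\ s_0,\ L_E+2\kappa\}.
$$
This number is computable from $\A$. By Lemma \ref{lem-edges}, one of the intervals $(L_j,L_{j+1}]$ with $0\le j\le E$ contains the length of no edge of $T$. For $L=L_j$ condition (1) of Lemma \ref{lem-long} holds, so condition (2) fails for some cluster $S$.

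Let $\B$ and $\tau$ be given by Lemma \ref{lem-quotient}, and let $\B_0$ be the image of $S$ in $\B$. Assertions (1) and (2) of the proposition follow from that lemma. The fundamental group of $\B_0$ is $H_S$, so Lemma \ref{lem-gain} gives $\chi(\B_0)<1/|\varphi(H_S)|$. By (C3) we have $\chi(\B/\tau_0)>\chi(\B)=\chi(\A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We first construct a finite list of $G$-graphs that accounts for all homomorphisms $\Lambda\to G$. This already suffices when $G$ is locally quasiconvex. We then deal with the $G$-graphs on the list that are not quasiconvex.

\subsection{A finite list of $G$-graphs}

\begin{proposition}\label{prop-list}
Given $\Lambda$ and $G$ as in Theorem \ref{thm-main}, one can compute a finite set $\mathcal L$ of $G$-graphs with the following properties.
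\begin{enumerate}
\item For each $\A\in\mathcal L$, the group $\pi_1(\A)$ is a quotient of $\Lambda$.
\item For each homomorphism $f:\Lambda\to G$ there are $\A\in\mathcal L$ and a labeling $\tau$ of $\A$ such that the image of $\varphi_\tau$ is conjugate to $f(\Lambda)$, and such that $\varphi_\tau$ is injective or $\A$ is not quasiconvex.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Lambda$ is the fundamental group of a finite graph of finite groups \cite{KPS}, and such a description can be found by enumeration.
Consider all families of homomorphisms $f_v:\Lambda_v\to G$, defined on the vertex groups and with images in $D(\Delta)$, such that the two homomorphisms induced on each edge group have the same kernel.
Replacing all vertex and edge groups by their images, we obtain finitely many $G$-graphs, which we call {\it initial}. Their fundamental groups are quotients of $\Lambda$.
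Every finite subgroup of $G$ is conjugate into $D(\Delta)$. So every $f:\Lambda\to G$ factors, up to conjugation, through $\varphi_\tau$ for a labeling $\tau$ of an initial $G$-graph.

A $G$-graph that is not quasiconvex has no {\it successors}. If $\A$ is quasiconvex, let $r$ be given by Proposition \ref{prop-reduction}. The successors of $\A$ are the $G$-graphs $\B/\tau_0$, where
\begin{itemize}
\item $\B$ is quasiconvex, has size at most $r$, and satisfies $\pi_1(\B)\cong\pi_1(\A)$;
\item $\tau_0$ is a labeling of a connected subgraph of $\B$ with all labels in $D(r)$;
\item $\chi(\B/\tau_0)>\chi(\A)$.
\end{itemize}
There are finitely many candidates, and the conditions are decidable by Lemma \ref{lem-decide} and (A1)--(A3).

Let $\mathcal L$ consist of the initial $G$-graphs and their iterated successors. In passing to a successor $\chi$ grows by at least $1/N!$, and it never exceeds $1$. So $\mathcal L$ is finite and computable.
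Property (1) follows from (C1). For (2), start with a labeled initial $G$-graph for $f$. As long as the current $G$-graph is quasiconvex and $\varphi_\tau$ is not injective, Proposition \ref{prop-reduction} and (C2) provide a labeled successor whose image is conjugate to $f(\Lambda)$. This process terminates.
\end{proof}

\subsection{Vertex groups that contain a virtual fiber}

\begin{proposition}\label{prop-fiber}
Given a $G$-graph $\A$ that is not quasiconvex, one can decide whether $\varphi_\tau$ is surjective for some labeling $\tau$ of $\A$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-decide} we find a vertex $u$, a virtual fiber $F\le A_u$, and a corresponding subgroup $G_0$. We use $u$ as base vertex, so that the image $W$ of $\varphi_\tau$ contains $F$.

Let $F^G\le G_0$ be the normal closure of $F$ in $G$, and let $\pi:G\to Q=G/F^G$ be the quotient map. We claim that $W=G$ if and only if $\pi(W)=Q$. Indeed, if $\pi(W)=Q$, then $WG_0=G$. As $G_0$ normalizes $F$, every conjugate of $F$ is then a conjugate by an element of $W$. So $F^G\le W$, and $W=G$.

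The subgroup $J=G_0/F^G$ of $Q$ is cyclic, normal and of finite index. Its order is computable, since $F^G$ is generated by the conjugates of $F$ by coset representatives of $G_0$. Let $z$ generate $J$. We can write each element of $Q$ as $qz^j$, with $q$ in a fixed transversal of $J$.

Next we describe the labelings. The labels of different unoriented edges can be chosen independently. The set of possible labels $\tau_e$ of an edge $e$ is empty or is a coset of the centralizer $C_e$ of $\alpha_{\bar e}(A_e)$ in $G$. This coset can be computed, as follows.
Suppose that $\alpha_e(A_e)$ and $\alpha_{\bar e}(A_e)$ lie in $D(s)$. If $\tau_e$ is a possible label, then $\alpha_e(A_e)$ moves $1$ and $\tau_e$ by at most $s$. It therefore moves each vertex $g$ of a geodesic $[1,\tau_e]$ by at most a computable number $s'\ge s$. In other words $g^{-1}\alpha_e(A_e)g\subset D(s')$.
Consider the finite graph whose vertices are the monomorphisms $A_e\to G$ with image in $D(s')$, and whose edges record conjugation by the generators of $G$. The possible labels are exactly the elements read along paths from $\alpha_e$ to $\alpha_{\bar e}$ in this graph. So we can decide whether there is one, and if so find one, together with generators of $C_e$.

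If some edge has no possible label, the answer is negative. If $Q$ is finite, it remains only to check finitely many cases. So assume that $J\cong\Z$.
Compute $n_e\ge0$ with $\pi(C_e)\cap J=\langle z^{n_e}\rangle$. The possible values of $\pi(\tau_e)$ form finitely many cosets of this subgroup. We consider each choice of one coset for each edge in turn, so that
$$
\pi(\tau_e)=q_ez^{n_ex_e},
$$
where the $q_e\in Q$ are fixed and $x=(x_e)$ is an arbitrary integer vector.

The group $\pi(W)$ is generated by finitely many fixed words in the $\pi(\tau_e)$ and the generators of the vertex groups. Conjugation sends $z$ to $z^{\pm1}$, so each of these words has the form $qz^{l(x)}$, with $q$ fixed and $l$ a computable affine function with integer coefficients.
The image of $W$ in the finite group $Q/J$ thus does not depend on $x$, and we check whether it is all of $Q/J$. If it is, Schreier's lemma gives generators $z^{l_1(x)},\dots,z^{l_p(x)}$ of $\pi(W)\cap J$, again with computable affine $l_i$.
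Hence $\pi(W)=Q$ for some $x$ if and only if there are integers $x_e,u_1,\dots,u_p$ with
$$
l_1(x)\mid u_1,\quad\dots,\quad l_p(x)\mid u_p,\qquad u_1+\dots+u_p=1 .
$$
The existential theory of the integers with addition and divisibility is decidable \cite{Lip}, and this finishes the proof.
\end{proof}

\subsection{The algorithm}

Compute the set $\mathcal L$ of Proposition \ref{prop-list}. We claim that there is an epimorphism $\Lambda\to G$ if and only if some $\A\in\mathcal L$ satisfies one of the following conditions.
\begin{itemize}
\item[(i)] $\A$ is quasiconvex and $\pi_1(\A)\cong G$.
\item[(ii)] $\A$ is not quasiconvex and has a labeling $\tau$ with $\varphi_\tau$ surjective.
\end{itemize}
In both cases $G$ is a quotient of $\pi_1(\A)$, and hence of $\Lambda$. Conversely, Proposition \ref{prop-list}(2), applied to an epimorphism, gives a $G$-graph satisfying (i) or (ii).

Condition (i) is decidable by (A3), and condition (ii) by Proposition \ref{prop-fiber}. Theorem \ref{thm-main} is now proved. \qed

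%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Subgroups of bounded rank and meridians}\label{sec-appl}

It remains to prove Theorem \ref{thm-finite} and the two corollaries.

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Let $\mathcal L$ be given by Proposition \ref{prop-list} for the free group of rank $k$, and let $W\le G$ be $k$-generated. After conjugation, $W$ is the image of $\varphi_\tau$ for a labeling of some $\A\in\mathcal L$, where $\varphi_\tau$ is injective or $\A$ is not quasiconvex.

If $\varphi_\tau$ is injective, then $W\cong\pi_1(\A)$. If moreover $W$ is one-ended, it fixes a vertex of the Bass-Serre tree, and so it is conjugate in $G$ to a vertex group of $\A$. As $\mathcal L$ is finite, this proves the theorem for locally quasiconvex $G$.

Suppose now that $\A$ is not quasiconvex and that $W$ has infinite index. After conjugation $W$ contains a virtual fiber $F$, which can be chosen to depend only on $\A$. Let $G_0$ correspond to $F$. Since $G_0/F\cong\Z$ and $W$ has infinite index, we have $W\cap G_0=F$. Thus $F$ is normal in $W$, and $W/F$ is a finite subgroup of $N_G(F)/F$. The latter group is virtually cyclic, so it has finitely many conjugacy classes of finite subgroups. Therefore the subgroups $W$ that arise in this way lie in finitely many conjugacy classes.
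\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rank}]
Apply Theorem \ref{thm-main} to the free groups of rank $0,1,2,\dots$, until an epimorphism is found to exist. The groups in (1)--(3) are tame by Lemma \ref{lem-examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-meridians}]
A presentation of the $\pi$-orbifold group $G$ can be read from a diagram of the link. By the orbifold theorem \cite{BP}, $G$ is a cocompact lattice in $\Isom$, and so it is tame.
Every involution of $G$ fixes a point of $\mathbb H^3$. The nontrivial point stabilizers have order $2$ and are generated by meridians. So the involutions of $G$ are exactly the meridians.
Hence $G$ is generated by at most $k$ meridians if and only if it is a quotient of the free product of $k$ copies of $\Z/2\Z$. This free product is virtually free, and Theorem \ref{thm-main} applies.
\end{proof}

%==============================================================

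\end{document}
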